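\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Structural stability and Lipschitz-free operators}
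\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Structural stability, shadowing, Lipschitz-free spaces, chaotic operators, Linear Dynamics}
\subjclass[2020]{47A16; 37C20; 37B65; 46B20}

\begin{abstract}
We study how the stability of a dynamical system is reflected in its linearization. We prove that a $C^1$ diffeomorphism $f$ of a closed manifold is structurally stable if and only if its Lipschitz-free operator $T_f$ has the shadowing property. When the distance $d$ is replaced by $d^\alpha$, $0<\alpha<1$, this happens if and only if $T_f$ is itself structurally stable. We also prove that, on any Banach space, every structurally stable operator has the shadowing property; the converse holds on Hilbert spaces and on $\ell^1$. On arbitrary metric spaces we characterize shadowing of $T_f$ by a condition on $f$, called the accessibility property. Finally, we show that every Anosov diffeomorphism yields a chaotic operator which has the shadowing property but is not generalized hyperbolic.
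\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linearization replaces a non-linear map by an operator on a larger space. The basic problem of the subject is to decide which properties of the map can be read from the operator, and conversely. The purpose of this paper is to show that structural stability passes exactly in both directions.

Feldman \cite{Fel} found one Hilbert space operator which contains a copy of every compact dynamical system. Murillo-Arcila and Peris \cite{MP} worked with an operator attached to each individual map, and transferred mixing properties from the map to the operator. The canonical such operator is the \emph{Lipschitz-free operator} $T_f$, which a Lipschitz map $f\colon M\to M$ induces on the Lipschitz-free space $\F(M)$. Its dynamics were developed by Abbar, Coine and Petitjean \cite{ACP}. Later work concerns recurrence \cite{Tap}, transitivity and its disjoint versions \cite{BK,CP}, and invariant subspaces \cite{CKPT}.

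Our starting point is the paper of Cobollo, Ernst, Menet and Peris \cite{CEMP}. They showed that $T_f$ is a universal model among Lipschitz linearizations of $f$. They also characterized its hypercyclicity, for certain countable spaces $M$, by the targeting property of $f$. These characterizations do not reach maps of manifolds. There, transitivity is not faithfully recorded: $T_f$ may be chaotic although $f$ is not transitive \cite{ACP}. It is therefore natural to ask about structural stability, the property around which the theory of diffeomorphisms was organized. By the theorems of Robbin \cite{Robb}, Robinson \cite{Robi} and Ma\~n\'e \cite{Man87}, it is equivalent to Axiom A together with strong transversality.

Meanwhile, a stability theory has grown inside Linear Dynamics. Hyperbolic operators are structurally stable by the Hartman--Palis--Pugh theorem (see \cite{Pugh}). Bernardes and Messaoudi showed that the converse fails, and that all generalized hyperbolic operators are structurally stable \cite{BM20,BM21}. These operators also have the shadowing property \cite{BCDMP,CGP}. How shadowing, structural stability and generalized hyperbolicity are related is a recurring question in this literature; see also \cite{BP,DDM}. Bayart \cite{Bay} proved that shadowing is equivalent to \emph{strong} structural stability for weighted shifts. In that notion the conjugacy is required to be close to the identity.

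We first prove the linear counterpart of Ma\~n\'e's theorem: \emph{every structurally stable operator on a Banach space has the shadowing property} (Theorem~\ref{thm:nec}). Nothing is assumed about the conjugacy. It follows that an invertible operator $T$ on a complex Hilbert space, or on $\ell^1$, is structurally stable exactly when $\lambda-T$ is onto for every unimodular $\lambda$ (Theorem~\ref{thm:hilbert}).

We then join the two theories (Theorem~\ref{thm:main}): \emph{a $C^1$ diffeomorphism $f$ of a closed manifold $M$ is structurally stable if and only if $T_f$ has the shadowing property. On $\F(M,d^\alpha)$, $0<\alpha<1$, this happens if and only if $T_f$ is structurally stable.} In that case $T_f$ is mixing, chaotic and frequently hypercyclic, however simple the dynamics of $f$ may be.

The closest earlier results on the non-linear side are due to Mather \cite{Mat} and Ma\~n\'e \cite{Man77}, who detected hyperbolicity through the action of $Df$ on vector fields, and to Pilyugin and Tikhomirov \cite{PT}, who characterized structural stability by Lipschitz shadowing of $f$. We use a criterion of Ma\~n\'e in an essential way. Unlike the action on vector fields, $T_f$ is defined by the metric alone and contains $f$ as a subsystem when $f$ has a fixed point. On the linear side, the recent preprint \cite{Tso} also deals with generalized hyperbolicity, stability and shadowing. We have not been able to consult it, and our statements on general operators may overlap with it. We claim no novelty for Propositions~\ref{prop:dual} and \ref{prop:suff}, which are included for completeness.

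The paper has the following plan. Section 2 contains the definitions and a dual description of shadowing. Section 3 proves the stability theorem for operators. In Section 4 we introduce the accessibility property and show that it characterizes shadowing of $T_f$ on every metric space. We then identify it with structural stability on manifolds, and we prove that a saddle prevents $T_f$ from being generalized hyperbolic on $\F(M,d)$. Section 5 states what remains open.

\section{Linearizations, shadowing and structural stability}

All Banach spaces are real, a complex space being regarded as a real one. We write $GL(X)$ for the set of invertible operators on $X$, and $\T$ for the unit circle. The complexification $X_\C$ carries the norm $\|z\|=\max_{\omega\in\T}\|\re(\omega z)\|$, and $T_\C$ denotes the extension of $T$ to it. Up to an equivalent norm, $(X_\C)^*=(X^*)_\C$.

\begin{definition}
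Let $T\in GL(X)$.
\begin{enumerate}[(i)]
\item $T$ has the \textbf{shadowing property} if for every $\eps>0$ there is $\delta>0$ such that, whenever $\|x_{n+1}-Tx_n\|\le\delta$ for all $n\in\Z$, some $x\in X$ satisfies $\|x_n-T^nx\|\le\eps$ for all $n\in\Z$.
\item $T$ is \textbf{structurally stable} if there is $\delta>0$ such that $T+\varphi$ is topologically conjugate to $T$ for every $\varphi\colon X\to X$ with $\|\varphi\|_\infty\le\delta$ and $\Lip(\varphi)\le\delta$. It is \textbf{strongly} structurally stable if, for each $\eps>0$, one can choose $\delta$ and the conjugacies $h$ so that $\|h-I\|_\infty\le\eps$.
\item $T$ is \textbf{generalized hyperbolic} if $X=X_s\oplus X_u$ for closed subspaces with $TX_s\subset X_s$ and $T^{-1}X_u\subset X_u$, where $T|_{X_s}$ and $T^{-1}|_{X_u}$ have spectral radius less than $1$.
\end{enumerate}
\end{definition}

For a sequence $u=(u_n)_{n\in\Z}$ in $X$ we put
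\[
(Ju)_n:=u_n-Tu_{n-1}.
\]
The orbits of $T$ are the solutions of $Ju=0$. By linearity, shadowing means that there is $C$ such that, for every bounded sequence $z$, the equation $Ju=z$ has a solution with $\|u\|_\infty\le C\|z\|_\infty$.

\subsection{A note on the base point}

A diffeomorphism need not have a fixed point, so we define the linearization without one. Let $(M,d)$ be a metric space with at least two points. Let $\Lip(M)$ be the space of real Lipschitz functions modulo constants, normed by the Lipschitz constant. The Lipschitz-free space $\F(M)$ is the closed span in $\Lip(M)^*$ of the functionals $\delta_x-\delta_y\colon g\mapsto g(x)-g(y)$. One has $\|\delta_x-\delta_y\|=d(x,y)$ and $\F(M)^*=\Lip(M)$; see \cite{Wea}.

A Lipschitz map $f\colon M\to M$ induces an operator $T_f$ on $\F(M)$, with
\[
T_f(\delta_x-\delta_y)=\delta_{f(x)}-\delta_{f(y)},\qquad T_f^*g=g\circ f.
\]
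If $f$ is a bi-Lipschitz bijection, then $T_f$ is invertible. If $f$ fixes a point and we take it as base point, then $T_f$ is the operator studied in \cite{ACP,CEMP}. Linearizations without a fixed base point also appear in \cite{CKPT}.

\subsection{Links between shadowing and the adjoint operator}

An invertible operator $A$ is \emph{uniformly expansive} if, for some $N\ge1$,
\[
\max\{\|A^Ny\|,\|A^{-N}y\|\}\ge2\|y\|\qquad\text{for all }y.
\]
If $y\ne0$ and $\|A^Ny\|\ge2\|y\|$, the inequality applied to $A^Ny$ forces $\|A^{2N}y\|\ge2\|A^Ny\|$, and so on. Hence it holds with $kN$ and $2^k$ in place of $N$ and $2$. In particular, uniform expansivity is unaffected by an equivalent renorming.

Hedlund's theorem \cite{Hed} states that an invertible operator on a complex Banach space is uniformly expansive if and only if it has no approximate eigenvalue in $\T$. It leads to the following description of shadowing; compare \cite{DP}.

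\begin{proposition}\label{prop:dual}
For $T\in GL(X)$ the following assertions are equivalent:
\begin{enumerate}[(a)]
\item $T$ has the shadowing property;
\item $\lambda-T_\C$ is onto for every $\lambda\in\T$;
\item $T^*$ is uniformly expansive;
\item there are $C>0$ and $0<\theta<1$ such that each $x\in X$ can be written as $x=x^s+x^u$ with $\|T^nx^s\|+\|T^{-n}x^u\|\le C\theta^n\|x\|$ for all $n\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). The operator $T_\C$ also has the shadowing property. Given $z\in X_\C$, solve $u_n-T_\C u_{n-1}=\lambda^nz$ with $\|u\|_\infty\le C\|z\|$. For $\xi\in X_\C^*$ we have
\[
\xi(z)=\lambda^{-n}\xi(u_n)-\lambda^{-(n-1)}\xi(u_{n-1})+\lambda^{-n}\big((\lambda-T_\C^*)\xi\big)(u_{n-1}).
\]
Averaging over $1\le n\le k$ and letting $k\to\infty$ gives $|\xi(z)|\le C\|z\|\,\|(\lambda-T_\C^*)\xi\|$. Thus $\lambda-T_\C^*$ is bounded below, and $\lambda-T_\C$ is onto.

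(b)$\Rightarrow$(c). Apply Hedlund's theorem to $T_\C^*$ and restrict to real functionals.

(c)$\Rightarrow$(d). The operator $(a,b)\mapsto T^{-N}a+T^Nb$ from $X\oplus_1X$ to $X$ has an adjoint which is bounded below by $2$. So each $x$ can be written as $T^{-N}a+T^Nb$ with $\|a\|+\|b\|\le\frac34\|x\|$.

Fix $\rho>1$ with $\kappa:=\frac34\rho^N<1$, and let $E$ be the space of sequences with $\|u\|_E:=\sum_n\rho^{|n|}\|u_n\|<\infty$. Let $x[j]$ denote the sequence equal to $x$ at $j$ and to $0$ elsewhere. Define
\[
u_{j+n}=T^{n-N}a\quad(0\le n<N),\qquad u_{j+n}=-T^{n+N}b\quad(-N\le n<0),
\]
with all other terms zero. Then $Ju=x[j]-a[j+N]-b[j-N]$. Hence $\|Ju-x[j]\|_E\le\kappa\|x[j]\|_E$ and $\|u\|_E\le C\|x[j]\|_E$, with $C$ independent of $x$ and $j$.

Summing over $j$, the same two estimates can be obtained for any $z\in E$ in place of $x[j]$. Iterating on the error, we solve $Ju=z$ with $\|u\|_E\le C(1-\kappa)^{-1}\|z\|_E$. Take $z=x[0]$ and put $x^s=u_0$, $x^u=-Tu_{-1}$. Then $x=x^s+x^u$, and $T^nx^s=u_n$, $T^{-n}x^u=-u_{-n}$ for $n\ge1$. This gives (d) with $\theta=1/\rho$.

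(d)$\Rightarrow$(a). For a bounded sequence $z$, set
\begin{equation}\label{eq:green}
(Gz)_n:=\sum_{j\le n}T^{n-j}z_j^s-\sum_{j>n}T^{n-j}z_j^u.
\end{equation}
Then $JGz=z$ and $\|Gz\|_\infty\le 2C(1-\theta)^{-1}\|z\|_\infty$.
\end{proof}

When $X$ is complex, $T_\C$ is the direct sum of $T$ and its conjugate. Condition (b) then says that $\lambda-T$ is onto for every $\lambda\in\T$.

\section{Structurally stable behaviour of operators}

An arbitrary conjugacy gives no metric information, so we need a purely topological feature of linear maps. We use the fact that the fixed points of $T^p$ form a vector space. If shadowing fails, we will create an isolated periodic orbit by a perturbation supported near a periodic pseudo-orbit, in the spirit of Franks \cite{Fra}.

\begin{lemma}\label{lem:per}
Let $A$ be an operator on a Banach space $Y$, and let $\lambda_0\in\T\setminus\{1\}$ be an approximate eigenvalue of $A_\C$. There is $c\in(0,1]$, depending only on $\lambda_0$ and $\|A\|$, with the following property. Let $\lambda$ be a primitive $p$-th root of unity, $p\ge2$, with $|\lambda-\lambda_0|<\eta$, where $\lambda=-1$ if $\lambda_0=-1$. Then there is a $p$-periodic sequence $(y_n)$ in $Y$ such that
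\[
\|y_{n+1}-Ay_n\|\le\eta,\qquad\|y_n\|\ge c,\qquad\|y_n-y_m\|\ge4c/p\quad\text{if }n\not\equiv m\ (\mathrm{mod}\ p).
\]
\end{lemma}

\begin{proof}
If $\lambda_0=-1$, taking real or imaginary parts gives a unit vector $e\in Y$ with $\|Ae+e\|\le\eta$. We take $y_n=(-1)^ne$ and $c=1$.

Otherwise $s:=|\im\lambda_0|>0$. Choose a unit vector $e\in Y_\C$ with
\[
\|(A_\C-\lambda_0)e\|\le\min\{\eta-|\lambda-\lambda_0|,\ s/2\}.
\]
Let $\omega\in\T$ and write $\omega e=a+ib$. The real part of $(A_\C-\lambda_0)\omega e$ is $Aa-(\re\lambda_0)a+(\im\lambda_0)b$. Hence $s\|b\|\le(\|A\|+1)\|a\|+s/2$. Since $\|a\|+\|b\|\ge1$, we obtain $\|a\|\ge c:=s/(2\|A\|+4)$. Therefore $\|\re(\zeta e)\|\ge c|\zeta|$ for all $\zeta\in\C$. The sequence $y_n=\re(\lambda^ne)$ has the required properties, because distinct $p$-th roots of unity are at distance at least $4/p$.
\end{proof}

\begin{theorem}\label{thm:nec}
Every structurally stable operator on a Banach space has the shadowing property.
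\end{theorem}

\begin{proof}
Let $T\in GL(X)$ be structurally stable, with constant $\delta$. For $\|z\|\le\delta$, the map $x\mapsto Tx+z$ is conjugate to $T$, so it has a fixed point. Hence $I-T$ is onto. The closed set
\[
\Lambda:=\{\lambda\in\T:\lambda-T_\C\text{ is not onto}\}
\]
therefore does not contain $1$. By Proposition~\ref{prop:dual}, it suffices to show that it is empty.

Suppose not. Since $\T$ is connected, some $\lambda_0\in\Lambda$ is a limit of points of $\T\setminus\Lambda$. The operators which are bounded below and not onto form an open set. Hence $\lambda_0-T_\C$ is not bounded below. As it is not onto, its adjoint is not bounded below either. So Lemma~\ref{lem:per} applies to both $T$ and $T^*$, with the same constant $c$.

Fix $0<\eps<\min\{|\lambda_0-1|,\,c\delta/18\}$. There is a primitive $p$-th root of unity $\lambda$ with $|\lambda-\lambda_0|<\eps/p$. Indeed, we take $\lambda=\lambda_0$ if $\lambda_0$ is a root of unity, and otherwise we use Dirichlet's approximation theorem. Our choice of $\eps$ forces $p\ge2$. Put $r=c/p$. We apply the lemma with $\eta=\eps/p$, reversing the order of the sequence obtained for $T^*$. This gives $p$-periodic sequences $(x_n)$ in $X$ and $(\xi_n)$ in $X^*$ such that
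\[
\|x_{n+1}-Tx_n\|\le\eps/p,\qquad\|T^*\xi_{n+1}-\xi_n\|\le\eps,\qquad\|\xi_n\|\ge c,
\]
and the open balls $B(x_n,2r)$, $0\le n<p$, are pairwise disjoint.

Choose a $p$-periodic sequence $(w_n)$ with $\xi_n(w_n)=1$ and $\|w_n\|\le2/c$. Let $\beta(t)=\min\{1,\max\{0,2-t/r\}\}$ for $t\ge0$, and define
\[
\varphi(x):=\sum_{n=0}^{p-1}\beta(\|x-x_n\|)\Big(x_{n+1}-Tx_n+2\eps\|x-x_n\|\,w_{n+1}\Big).
\]
The function $\beta$ is $1/r$-Lipschitz, and $t\mapsto t\beta(t)$ is $2$-Lipschitz and bounded by $r$. So each summand has Lipschitz constant at most $\eps/c+8\eps/c$ and norm at most $9\eps$. At most one summand is non-zero at each point. Hence $\Lip(\varphi)\le18\eps/c\le\delta$ and $\|\varphi\|_\infty\le\delta$, and $S:=T+\varphi$ is conjugate to $T$.

For $\|v\|\le r$ we have $S(x_n+v)=x_{n+1}+Tv+2\eps\|v\|w_{n+1}$. In particular $Sx_n=x_{n+1}$, and
\begin{equation}\label{eq:lyap}
\xi_{n+1}\big(S(x_n+v)-x_{n+1}\big)=(T^*\xi_{n+1})(v)+2\eps\|v\|\ge\xi_n(v)+\eps\|v\|.
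\end{equation}
Let $S^px=x$, with $x$ so close to $x_0$ that $v_n:=S^nx-x_n$ has norm at most $r$ for $0\le n\le p$. Adding the inequalities \eqref{eq:lyap}, we get
\[
0=\xi_p(v_p)-\xi_0(v_0)\ge\eps\sum_{n=0}^{p-1}\|v_n\|.
\]
Thus $x=x_0$, and $x_0$ is isolated among the fixed points of $S^p$.

The conjugacy maps the fixed point set of $S^p$ homeomorphically onto $\ker(T^p-I)$. This space is non-zero, because $x_0\ne x_1$, so it has no isolated point. This is a contradiction.
\end{proof}

For the converse we need the decomposition in Proposition~\ref{prop:dual}(d) to depend linearly on $x$.

\begin{definition}
We say that $T\in GL(X)$ \textbf{splits linearly} if there are an operator $P$ on $X$, not necessarily a projection, and constants $C>0$, $0<\theta<1$, such that $\|T^nP\|+\|T^{-n}(I-P)\|\le C\theta^n$ for all $n\ge0$.
\end{definition}

A generalized hyperbolic operator splits linearly: take the projection onto $X_s$ along $X_u$. The next proof is the classical contraction argument, as in \cite{BM20,Pugh}.

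\begin{proposition}\label{prop:suff}
If $T$ splits linearly, then $T$ is strongly structurally stable.
\end{proposition}

\begin{proof}
With $z^s=Pz$ and $z^u=(I-P)z$, formula \eqref{eq:green} defines a bounded linear operator $G$ on $\ell^\infty(\Z,X)$. It commutes with the shift and satisfies $JG=I$. Let $\|\varphi\|_\infty$ and $\Lip(\varphi)$ be at most $\delta$, where $\delta\|G\|<1$ and $\delta\|T^{-1}\|<1$. Then $S=T+\varphi$ is a homeomorphism of $X$.

For $\mathbf x\in X^\Z$ put
\[
\Phi(\mathbf x)_n=\varphi(x_{n-1}),\qquad\Psi(\mathbf x)=\mathbf x-G\Phi(\mathbf x).
\]
The map $\Psi$ commutes with the shift. It is continuous for the product topology, since the series \eqref{eq:green} converge uniformly in $\mathbf x$.

Given $\mathbf y\in X^\Z$, the equation $\Psi(\mathbf y+u)=\mathbf y$ reads $u=G\Phi(\mathbf y+u)$. Every solution is bounded, and the contraction principle on $\ell^\infty(\Z,X)$ gives exactly one. The Picard iterates starting at $u=0$ are continuous in $\mathbf y$ for the product topology, and they converge uniformly in $\mathbf y$. Therefore $\Psi$ is a homeomorphism of $X^\Z$.

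Finally, $J\Psi(\mathbf x)=J\mathbf x-\Phi(\mathbf x)$, so $\Psi$ maps the set of $S$-orbits onto the set of $T$-orbits. Both sets are homeomorphic to $X$ through the coordinate of index $0$. Hence $h(x):=\Psi((S^nx)_n)_0$ is a homeomorphism with $h\circ S=T\circ h$ and $\|h-I\|_\infty\le\delta\|G\|$.
\end{proof}

\begin{theorem}\label{thm:hilbert}
Let $X$ be isomorphic to a Hilbert space or to $\ell^1$. For $T\in GL(X)$ the following assertions are equivalent:
\begin{enumerate}
\item $T$ is structurally stable;
\item $T$ is strongly structurally stable;
\item $T$ has the shadowing property;
\item $\lambda-T_\C$ is onto for every $\lambda\in\T$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the preceding results, it remains to show that shadowing implies that $T$ splits linearly. Take $\theta$ from Proposition~\ref{prop:dual}(d) and fix $1<\rho<1/\theta$. Let $Z$ be the Banach space of pairs $(a,b)\in X\times X$ with
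\[
\|(a,b)\|^2:=\sum_{n\ge0}\rho^{2n}\big(\|T^na\|^2+\|T^{-n}b\|^2\big)<\infty.
\]
The operator $(a,b)\mapsto a+b$ maps $Z$ onto $X$. It has a bounded linear right inverse: in the first case $Z$ is isomorphic to a Hilbert space, and in the second we lift the unit vector basis of $\ell^1$. Writing this right inverse as $x\mapsto(Px,x-Px)$ gives the required $P$.
\end{proof}

\begin{remark}
Bernardes and Messaoudi \cite{BM21} proved that an expansive operator with the shadowing property is hyperbolic. By Theorem~\ref{thm:nec}, an expansive structurally stable operator is therefore hyperbolic. The theorem also removes the word ``strongly'' from Bayart's result \cite{Bay}: an invertible bilateral weighted shift on $\ell^p(\Z)$, $1\le p<\infty$, or on $c_0(\Z)$ is structurally stable if and only if it has the shadowing property.
\end{remark}

\section{The accessibility property}

We now translate shadowing of $T_f$ into a condition on $f$. Like the targeting property of \cite{CEMP}, it asks for auxiliary points whose orbits come together. Here both directions of time are allowed, and the estimate must be proportional to the initial distance. The name comes from accessibility by stable and unstable paths in partially hyperbolic dynamics.

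\begin{definition}
A bi-Lipschitz bijection $f$ of a metric space $(M,d)$ has the \textbf{accessibility property} if there is $N\ge1$ such that any two distinct points $x,y$ can be joined by a finite chain $x=x_0,\dots,x_k=y$ with
\[
\sum_{i=1}^kc_N(x_{i-1},x_i)\le\tfrac12d(x,y),
\]
where $c_N(a,b):=\min\{d(f^Na,f^Nb),\,d(f^{-N}a,f^{-N}b)\}$.
\end{definition}

\begin{theorem}\label{thm:metric}
Let $f$ be a bi-Lipschitz bijection of a metric space $M$. Then $T_f$ has the shadowing property if and only if $f$ has the accessibility property. In that case, if $M$ is bounded and separable, $T_f$ is mixing, Devaney chaotic and frequently hypercyclic.
\end{theorem}

\begin{proof}
The functions $g\circ f^N$ and $g\circ f^{-N}$ are both $1$-Lipschitz exactly when
\begin{equation}\label{eq:cN}
|g(a)-g(b)|\le c_N(a,b)\qquad\text{for all }a,b\in M.
\end{equation}
Under the accessibility property, \eqref{eq:cN} gives $\|g\|\le\frac12$. Hence $T_f^*$ is uniformly expansive, and Proposition~\ref{prop:dual} applies.

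Conversely, if $T_f$ has the shadowing property, there is $N$ such that \eqref{eq:cN} implies $\|g\|\le\frac14$. Fix $x$, and let $g(y)$ be the infimum of $\sum_ic_N(x_{i-1},x_i)$ over all chains from $x$ to $y$. This function satisfies \eqref{eq:cN} and $g(x)=0$. Thus $g(y)\le\frac14d(x,y)$, which gives the accessibility property.

The last assertion follows a standard scheme (compare \cite{BP,CGP}). Let $M$ be bounded and let $\mu$ be a finite linear combination of vectors $\delta_x-\delta_y$. Then $K:=\sup_{n\in\Z}\|T_f^n\mu\|<\infty$. For $k\ge1$ put $v_n=(1-|n|/k)^+\,T_f^n\mu$. The sequence $Jv$ is finitely supported and $\|Jv\|_\infty\le K/k$. By \eqref{eq:green}, $u:=GJv$ satisfies $\sum_n\|u_n\|<\infty$ and $\|u\|_\infty=O(1/k)$. Since $J(v-u)=0$, the sequence $v-u$ is the orbit of $\mu-u_0$.

Hence the vectors $\nu$ with $\sum_{n\in\Z}\|T_f^n\nu\|<\infty$ are dense. So $T_f$ satisfies the Frequent Hypercyclicity Criterion, which implies the three properties \cite[Section 9.2]{GEP}.
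\end{proof}

\begin{examples}
\begin{enumerate}
\item An isometry never has the accessibility property, by the triangle inequality.
\item The shift on $\{0,1\}^\Z$, with $d(x,y)=2^{-\min\{|n|:\,x_n\ne y_n\}}$, has it with $N=2$. Use the chain $x,z,y$, where $z$ agrees with $x$ for $n\ge0$ and with $y$ for $n<0$.
\item Let $M=\Z\cup\{o\}$, with $d(n,o)=\mu_n>0$ and $d(m,n)=\mu_m+\mu_n$ for $m\ne n$. Assume that the ratios $\mu_{n+1}/\mu_n$ are bounded away from $0$ and $\infty$. Let $f(n)=n-1$ and $f(o)=o$. Then $T_f$ is the backward shift on $\ell^1(\Z,\mu)$, as in \cite[Subsection 2.3]{CEMP}. Every chain leaving $n$ costs at least $\min\{\mu_{n-N},\mu_{n+N}\}$, and this is the cost of going directly to $o$. So $T_f$ is structurally stable if and only if, for some $N$, we have $\min\{\mu_{n-N},\mu_{n+N}\}\le\mu_n/2$ for all $n$.
\end{enumerate}
\end{examples}

\subsection{When $M$ is a compact manifold}

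From now on, $M$ is a compact connected Riemannian manifold without boundary and of positive dimension, $d$ is its geodesic distance, and $f$ is a $C^1$ diffeomorphism of $M$. Recall that $f$ is \emph{structurally stable} if every diffeomorphism sufficiently $C^1$-close to $f$ is topologically conjugate to $f$. For $0<\alpha\le1$, the map $f$ is bi-Lipschitz for $d^\alpha$, and the norm $\|\cdot\|_\alpha$ of $\Lip(M,d^\alpha)$ is the H\"older seminorm.

We use two known results.
\begin{itemize}
\item \emph{Ma\~n\'e's criterion} (\cite{Man77} combined with \cite{Man87,Robi}; see also \cite{PT}). The map $f$ is structurally stable if and only if every tangent vector is a sum $v^++v^-$ with $|Df^nv^+|\to0$ and $|Df^{-n}v^-|\to0$ as $n\to+\infty$.
\item For $0<\alpha<1$, the space $\F(M,d^\alpha)$ is isomorphic to $\ell^1$. This holds for every infinite compact subset of a Euclidean space (\cite{BFT}, \cite[Chapter 8]{Wea}), and $M$ is bi-Lipschitz equivalent to such a set.
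\end{itemize}

The \emph{orbit} of a covector $\xi\in T_x^*M$ is the sequence
\[
\xi_n:=\xi\circ(Df^n(x))^{-1}\in T^*_{f^nx}M,\qquad n\in\Z.
\]
The following forms of Ma\~n\'e's criterion are essentially known, and we derive them from the one above.

\begin{lemma}\label{lem:mane}
The following assertions are equivalent:
\begin{enumerate}[(i)]
\item $f$ is structurally stable;
\item no non-zero covector has a bounded orbit;
\item for every $\eps>0$ there is $N\ge1$ such that each tangent vector $v$ can be written as $v^s+v^u$ with $|Df^Nv^s|+|Df^{-N}v^u|\le\eps|v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). We have $\xi(v)=\xi_n(Df^nv)$ for all $n$. So a covector with bounded orbit vanishes on all the vectors $v^\pm$ of Ma\~n\'e's criterion.

(ii)$\Rightarrow$(iii). By compactness there is $q$ such that every covector satisfies $|\xi_n|\ge2|\xi|$ for some $|n|\le q$. Given a unit covector, choose integers $n_0=0,n_1,\dots$ with $|n_{j+1}-n_j|\le q$ and $|\xi_{n_{j+1}}|\ge2|\xi_{n_j}|$. They are pairwise distinct. The first $j$ with $|n_j|\ge N$ satisfies $j\ge N/q$ and $|n_j|<N+q$. If $B\ge1$ bounds the norms of $Df$ and $Df^{-1}$, we obtain
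\[
\max\{|\xi_N|,|\xi_{-N}|\}\ge2^{N/q}B^{-q}.
\]
For large $N$ the right-hand side exceeds $1/\eps$. The adjoint of the map $(a,b)\mapsto Df^{-N}a+Df^Nb$, from $T_{f^Nx}M\oplus_1T_{f^{-N}x}M$ to $T_xM$, is $\xi\mapsto(\xi_N,\xi_{-N})$. So (iii) follows by duality.

(iii)$\Rightarrow$(i). Taking $\eps=\frac12$ gives $\max\{|\xi_N|,|\xi_{-N}|\}\ge2|\xi|$ for all covectors. Fix $x$. Let $Y$ be the $\ell^1$-sum of the spaces $T_{f^nx}M$, $n\in\Z$, and let $D\in GL(Y)$ be given by $(Dv)_{n+1}=Df\,v_n$. Then $D^*$ is uniformly expansive. Apply Proposition~\ref{prop:dual}(d) to $v\in T_xM\subset Y$, and keep the coordinates of index $0$ of the two summands. This is the decomposition in Ma\~n\'e's criterion.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le1$ and consider $T_f$ on $\F(M,d^\alpha)$. The following assertions are equivalent:
\begin{enumerate}
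\item $f$ is structurally stable;
\item $f$ has the accessibility property on $(M,d^\alpha)$;
\item $T_f$ has the shadowing property;
\item $I-T_f$ is onto.
\end{enumerate}
They imply that $T_f$ is mixing, Devaney chaotic and frequently hypercyclic. If $\alpha<1$, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{4}
\item $T_f$ is structurally stable;
\item $T_f$ is strongly structurally stable.
\end{enumerate}
If $\alpha=1$, then (5) still implies (1)--(4).
\end{theorem}

\begin{proof}
Theorem~\ref{thm:metric} gives (2)$\Leftrightarrow$(3) and the chaotic properties. Proposition~\ref{prop:dual} gives (3)$\Rightarrow$(4). The assertions on (5) and (6) follow from Theorems~\ref{thm:nec} and \ref{thm:hilbert}, since $\F(M,d^\alpha)$ is isomorphic to $\ell^1$ for $\alpha<1$. Two implications remain.

\medskip
(1)$\Rightarrow$(3). Choose $0<\eps\le\frac12$ with $2(2\eps)^\alpha\le\frac12$, and take $N$ from Lemma~\ref{lem:mane}(iii). The vectors $v^s$ and $v^u$ given there have norm $O(|v|)$. For $F=f^{\pm N}$, compactness and the continuity of $DF$ give
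\[
d\big(F(\exp_xa),F(\exp_xb)\big)\le|DF(x)(a-b)|+o(|a|+|b|)\qquad(a,b\to0),
\]
uniformly in $x$. Given $x,y\in M$, write $y=\exp_xv$ with $|v|=d(x,y)$, and put $z=\exp_xv^s$. It follows that there is $r>0$ such that, whenever $d(x,y)\le r$,
\begin{equation}\label{eq:su}
d(f^Nx,f^Nz)\le2\eps\,d(x,y),\qquad d(f^{-N}z,f^{-N}y)\le2\eps\,d(x,y).
\end{equation}

Consider
\[
[g]:=\sup\Big\{\frac{|g(x)-g(y)|}{d(x,y)^\alpha}:0<d(x,y)\le r\Big\}.
\]
This norm is equivalent to $\|\cdot\|_\alpha$, because any two points are joined by a bounded number of steps of length at most $r$. Both distances in \eqref{eq:su} are at most $r$. Hence, for $d(x,y)\le r$,
\begin{align*}
|g(x)-g(y)|&\le|g(x)-g(z)|+|g(z)-g(y)|\\
&\le\big([g\circ f^{-N}]+[g\circ f^N]\big)(2\eps)^\alpha d(x,y)^\alpha.
\end{align*}
Thus $2[g]\le\max\{[g\circ f^N],[g\circ f^{-N}]\}$. So $T_f^*$ is uniformly expansive, and (3) follows from Proposition~\ref{prop:dual}.

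\medskip
(4)$\Rightarrow$(1). By duality, there is $C>0$ such that
\begin{equation}\label{eq:livsic}
\|g\|_\alpha\le C\|g-g\circ f\|_\alpha\qquad\text{for all }g\in\Lip(M,d^\alpha).
\end{equation}

We first note that non-periodic points are dense. Otherwise, by Baire's theorem, some $f^q$ is the identity on a non-empty open set $U$. Let $u\ge0$ be a non-zero smooth function with small support in $U$. Then $\sum_{j=0}^{q-1}u\circ f^j$ is invariant and not constant, contrary to \eqref{eq:livsic}.

Suppose that $f$ is not structurally stable. By Lemma~\ref{lem:mane}, the orbit of some unit covector is bounded by a constant $K$. Following Mather's method \cite{Mat}, we spread a test function along a long piece of orbit; ours oscillates in the direction of the covector.

Fix $k\ge1$. By continuity, there are a non-periodic point $x$ and a unit covector $\xi\in T_x^*M$ with $|\xi_n|<K+1$ for $|n|\le k$. Take a smooth function $\ell$ with $\ell(x)=0$ and $d\ell_x=\xi$. Choose a neighbourhood $U$ of $x$ such that the sets $f^n(U)$, $|n|\le k$, are pairwise disjoint and $|d(\ell\circ f^{-n})|\le K+1$ on $f^n(U)$. Let $\chi\colon M\to[0,1]$ be smooth, supported in $U$ and equal to $1$ near $x$. With $t_n=(1-|n|/k)^+$ and $r>0$, put
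\[
u_r=\chi\sin(\ell/r),\qquad g_r=\sum_{|n|\le k}t_n\,u_r\circ f^{-n}.
\]
Then
\[
w_r:=g_r-g_r\circ f=\sum_{n=-k}^{k-1}(t_n-t_{n+1})\,u_r\circ f^{-n}.
\]
The summands have disjoint supports, and $|t_n-t_{n+1}|\le1/k$. For small $r$ we get $\|w_r\|_\infty\le1/k$ and $\|dw_r\|_\infty\le(K+2)/(kr)$. Therefore
\[
\|w_r\|_\alpha\le(2\|w_r\|_\infty)^{1-\alpha}\|dw_r\|_\infty^\alpha\le\frac{K+2}{k\,r^\alpha}.
\]

On the other hand, let $v\in T_xM$ be the unit vector with $\xi(v)=1$. We have $g_r(x)=0$ and $g_r(\exp_x(rv))\to\sin1>\frac12$ as $r\to0$. Hence $\|g_r\|_\alpha\ge\frac12r^{-\alpha}$ for small $r$. Now \eqref{eq:livsic} gives $k\le2C(K+2)$, which is false for large $k$.
\end{proof}

For transitive Anosov diffeomorphisms, estimate \eqref{eq:livsic} is the quantitative side of Liv\v sic's theorem \cite{Liv} on the cohomological equation. Since it is the dual form of (4), we obtain its exact range of validity.

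\begin{corollary}
Let $0<\alpha\le1$. An estimate $\|g\|_\alpha\le C\|g\circ f-g\|_\alpha$ holds for all $\alpha$-H\"older functions $g$ on $M$ if and only if $f$ is structurally stable.
\end{corollary}

By \cite[Theorem 2.6]{CEMP}, a linearization of $f$ on a complete locally convex space is quasi-conjugate to $T_f$ whenever its embedding is Lipschitz for every continuous seminorm. Mixing, chaos and frequent hypercyclicity are preserved by quasi-conjugacy.

\begin{corollary}
If $f$ is structurally stable and has a fixed point, then every such linearization of $f$ is mixing, Devaney chaotic and frequently hypercyclic.
\end{corollary}

This applies to Morse--Smale diffeomorphisms with a fixed point, whose non-wandering set is finite.

\subsection{When $f$ has a saddle}

The restriction $\alpha<1$ in (5) and (6) reflects a real obstruction. We show that, for $\alpha=1$, a saddle prevents any linear splitting.

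Let $\Pi=\R^m/\Z^m$ and $e_k(y)=e^{2\pi i\langle k,y\rangle}$ for $k\in\Z^m$. In this subsection Lipschitz functions are complex-valued, and still taken modulo constants. The next lemma is an averaging argument in the style of de Leeuw and Mirkil \cite{dLM}.

\begin{lemma}\label{lem:scalar}
Let $A$ be a bounded operator on $\Lip(\Pi)$. For $k\ne0$, let $b(k)$ be the $k$-th Fourier coefficient of $Ae_k$. There is $a\in\C$ such that, for every unit vector $v\in\R^m$, the averages of $b$ over the cubes $B_j=\{k\in\Z^m:\|k-j^2v\|_\infty\le j\}$ tend to $a$ as $j\to\infty$.
\end{lemma}

\begin{proof}
For every Lipschitz function $g$ we have
\begin{equation}\label{eq:fourier}
2\pi|k|\,|\widehat g(k)|\le\|g\|.
\end{equation}
As $\|e_k\|=2\pi|k|$, the function $b$ is bounded.

Let $\tau_yg=g(\cdot+y)$. For a trigonometric polynomial $g$, put $\widetilde Ag=\int_\Pi\tau_{-y}A\tau_yg\,dy$. Then $\widetilde Ae_k=b(k)e_k$ and $\|\widetilde Ag\|\le\|A\|\,\|g\|$. By the Hahn--Banach and Riesz theorems, there is a finite matrix-valued measure $\mu$ on $\Pi$ such that $\nabla(\widetilde Ag)(0)=\int d\mu\,\nabla g$. Taking $g=e_k$, we get
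\[
b(k)\,k=\Big(\int e_k\,d\mu\Big)k.
\]

Divide by $j^2$ and average over $k\in B_j$, where $k/j^2=v+O(1/j)$. The averages of $e_k$ over $B_j$ are bounded by $1$, and they converge pointwise to the indicator function of $\{0\}$. By dominated convergence, the averages of $b$ tend to a number $a(v)$ with $a(v)v=\mu(\{0\})v$. Thus every non-zero real vector is an eigenvector of the matrix $\mu(\{0\})$. This matrix is therefore scalar, and $a(v)$ does not depend on $v$.
\end{proof}

\begin{theorem}\label{thm:saddle}
Suppose that $f$ has a hyperbolic periodic point whose stable and unstable spaces are both non-zero, or that $f$ is Anosov. Then $T_f$ does not split linearly on $\F(M,d)$. In particular, it is not generalized hyperbolic.
\end{theorem}

\begin{proof}
In both cases there are a point $x$, unit covectors $\xi,\xi'\in T_x^*M$ and $K>0$ such that $|\xi_n|\le K$ and $|\xi'_{-n}|\le K$ for all $n\ge0$. Indeed, take $\xi$ vanishing on the stable space and $\xi'$ vanishing on the unstable space.

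Suppose that $T_f$ splits linearly through $P$, and let $Q$ be the complexification of $P^*$. Taking adjoints, we find $C>0$ and $0<\theta<1$ such that, for all $h\in\Lip(M)$ and $n\ge0$,
\begin{equation}\label{eq:Q}
\|Qh\|\le C\theta^n\|h\circ f^{-n}\|,\qquad\|h-Qh\|\le C\theta^n\|h\circ f^n\|.
\end{equation}

We transplant $Q$ to the torus. Identify $T_xM$ and $T_x^*M$ isometrically with $\R^m$, and let $\psi=\exp_x$. Fix smooth compactly supported functions $\chi_0,\chi_1\colon\R^m\to[0,1]$ such that $\sum_{l\in\Z^m}\chi_0(\cdot+l)=1$ and $\chi_1=1$ on the support of $\chi_0$. For small $r>0$, define $E\colon\Lip(\Pi)\to\Lip(M)$ and $R\colon\Lip(M)\to\Lip(\Pi)$ by
\begin{align*}
(Eg)(\psi(ry))&=r\,\chi_1(y)\big(g(y)-g(0)\big),\\
(Rh)(y)&=r^{-1}\sum_{l\in\Z^m}\chi_0(y+l)\big(h(\psi(r(y+l)))-h(x)\big),
\end{align*}
where $Eg$ is extended by zero outside the chart. Then $RE=I$. Moreover, the norms of $E$ and $R$ are bounded by a constant $C_1$ independent of small $r$.

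Fix $n$ with $C_1C\theta^n(K+1)\le\frac13$. As $|k|\to\infty$,
\[
d(Ee_k)=2\pi i\,\chi_1e_k\;d\langle k,\psi^{-1}\rangle+O(1),
\]
where $\chi_1e_k$ is evaluated at $\psi^{-1}/r$. The form $d\langle\xi,\psi^{-1}\rangle$ equals $\xi$ at $x$. So we can fix $r$ small enough that
\[
\|(Ee_k)\circ f^{-n}\|\le2\pi|k|(K+1)
\]
whenever $|k|$ is large and $k/|k|$ is close to $\xi$. In the same way, we can ensure that $\|(Ee_k)\circ f^n\|\le2\pi|k|(K+1)$ whenever $|k|$ is large and $k/|k|$ is close to $\xi'$.

Let $b$ be the function associated with $A=RQE$ in Lemma~\ref{lem:scalar}. By \eqref{eq:fourier} and \eqref{eq:Q}, we have $|b(k)|\le\frac13$ for the first family of frequencies. Since $I-A=R(I-Q)E$, we have $|1-b(k)|\le\frac13$ for the second. The lemma, applied with $v=\xi$ and $v=\xi'$, gives $|a|\le\frac13$ and $|1-a|\le\frac13$. This is impossible.
\end{proof}

Anosov diffeomorphisms are structurally stable. Theorems~\ref{thm:main} and \ref{thm:saddle} thus give a classical family of operators which separates shadowing from generalized hyperbolicity.

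\begin{corollary}\label{cor:anosov}
If $f$ is an Anosov diffeomorphism, then $T_f$ on $\F(M,d)$ is mixing, chaotic and frequently hypercyclic, and it has the shadowing property, but it is not generalized hyperbolic.
\end{corollary}

\section{Conclusions}

Structural stability of a diffeomorphism is a property of one linear operator, defined from the metric alone. It is equivalent to shadowing of $T_f$, and even to surjectivity of $I-T_f$. For the distances $d^\alpha$ with $\alpha<1$, the map and its linearization are structurally stable simultaneously. Within Linear Dynamics, structural stability always implies shadowing, and the two properties coincide on Hilbert spaces and on $\ell^1$.

One implication has not been proved here. We do not know whether shadowing implies structural stability on every Banach space. In particular, we do not know whether assertion (1) of Theorem~\ref{thm:main} implies (5) when $\alpha=1$. Theorem~\ref{thm:saddle} shows that Proposition~\ref{prop:suff} cannot settle this, and Corollary~\ref{cor:anosov} provides a concrete test case.

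\begin{problem}
Let $f$ be the automorphism $(x,y)\mapsto(2x+y,x+y)$ of $\R^2/\Z^2$, with the flat distance. Is $T_f$ structurally stable on $\F(\R^2/\Z^2)$?
\end{problem}

A positive answer would give a structurally stable operator which is not generalized hyperbolic. A negative one would give an operator with the shadowing property which is not structurally stable.

\section*{AI Disclosure Statement}
This manuscript was written by an AI model.

\begin{thebibliography}{99}

\bibitem{ACP} A. Abbar, C. Coine and C. Petitjean, \emph{On the dynamics of Lipschitz operators}, Integral Equations Operator Theory 93 (2021).

\bibitem{BK} C. Bargetz and L. K\"ugler, \emph{Some observations on transitivity of Lipschitz operators}, arXiv:2609.07921.

\bibitem{Bay} F. Bayart, \emph{Two problems on weighted shifts in linear dynamics}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem{BCDMP} N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi and E. R. Pujals, \emph{Expansivity and shadowing in linear dynamics}, J. Math. Anal. Appl. 461 (2018).

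\bibitem{BM20} N. C. Bernardes Jr. and A. Messaoudi, \emph{A generalized Grobman--Hartman theorem}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{BM21} N. C. Bernardes Jr. and A. Messaoudi, \emph{Shadowing and structural stability for operators}, Ergodic Theory Dynam. Systems 41 (2021).

\bibitem{BP} N. C. Bernardes Jr. and A. Peris, \emph{On shadowing and chain recurrence in linear dynamics}, Adv. Math. 441 (2024).

\bibitem{BFT} R. Bonic, J. Frampton and A. Tromba, \emph{$\Lambda$-manifolds}, J. Funct. Anal. 3 (1969).

\bibitem{CGP} P. Cirilo, B. Gollobit and E. Pujals, \emph{Dynamics of generalized hyperbolic linear operators}, Adv. Math. 387 (2021).

\bibitem{CEMP} C. Cobollo, R. Ernst, Q. Menet and A. Peris, \emph{Hypercyclicity and Lipschitz-free operators}, arXiv:2609.17874.

\bibitem{CP} C. Cobollo and A. Peris, \emph{On disjoint dynamical properties and Lipschitz-free spaces}, arXiv:2405.12626.

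\bibitem{CKPT} C. Coine, P. L. Kaufmann, C. Petitjean and S. Tapia-Garc\'ia, \emph{Invariant subspaces for free linearizations of Lipschitz maps}, arXiv:2609.02213.

\bibitem{DDM} E. D'Aniello, U. B. Darji and M. Maiuriello, \emph{Generalized hyperbolicity and shadowing in $L^p$ spaces}, J. Differential Equations 298 (2021).

\bibitem{dLM} K. de Leeuw and H. Mirkil, \emph{A priori estimates for differential operators in $L_\infty$ norm}, Illinois J. Math. 8 (1964).

\bibitem{DP} D. Dragi\v cevi\'c and M. Pituk, \emph{Duality between shadowing and uniform expansivity in linear dynamics}, preprint.

\bibitem{Fel} N. S. Feldman, \emph{Linear chaos?}, preprint (2001).

\bibitem{Fra} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. 158 (1971).

\bibitem{GEP} K.-G. Grosse-Erdmann and A. Peris Manguillot, \emph{Linear Chaos}, Universitext, Springer, 2011.

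\bibitem{Hed} J. H. Hedlund, \emph{Expansive automorphisms of Banach spaces, II}, Pacific J. Math. 36 (1971).

\bibitem{Liv} A. N. Liv\v sic, \emph{Homology properties of $Y$-systems}, Math. Notes 10 (1971).

\bibitem{Man77} R. Ma\~n\'e, \emph{Characterizations of AS diffeomorphisms}, in: Geometry and Topology, Lecture Notes in Math. 597, Springer, 1977.

\bibitem{Man87} R. Ma\~n\'e, \emph{A proof of the $C^1$ stability conjecture}, Publ. Math. IH\'ES 66 (1987).

\bibitem{Mat} J. N. Mather, \emph{Characterization of Anosov diffeomorphisms}, Indag. Math. 30 (1968).

\bibitem{MP} M. Murillo-Arcila and A. Peris, \emph{Chaotic behaviour on invariant sets of linear operators}, Integral Equations Operator Theory 81 (2015).

\bibitem{PT} S. Yu. Pilyugin and S. Tikhomirov, \emph{Lipschitz shadowing implies structural stability}, Nonlinearity 23 (2010).

\bibitem{Pugh} C. C. Pugh, \emph{On a theorem of P. Hartman}, Amer. J. Math. 91 (1969).

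\bibitem{Robb} J. W. Robbin, \emph{A structural stability theorem}, Ann. of Math. 94 (1971).

\bibitem{Robi} C. Robinson, \emph{Structural stability of $C^1$ diffeomorphisms}, J. Differential Equations 22 (1976).

\bibitem{Tap} S. Tapia-Garc\'ia, \emph{Recurrence and vectors escaping to infinity for Lipschitz operators}, J. Math. Anal. Appl. (2024).

\bibitem{Tso} I. Tsokanos et al., \emph{On generalized hyperbolicity, stability, and shadowing for linear operators}, arXiv:2608.17021.

\bibitem{Wea} N. Weaver, \emph{Lipschitz Algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
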